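\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short computation of the stability constants of the $w^*$-fpp]{A short computation of the stability constants of the weak$^*$ fixed point property in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Casini, Miglierina, Piasecki and Popescu proved that the stability constant of the weak$^*$ fixed point property for a predual $X$ of $\ell_1$ equals $2/(1+r^*(X))$, where $r^*(X)$ is the supremum of the norms of the weak$^*$ cluster points of the standard basis. We give short, self-contained proofs of both inequalities. For the lower bound, an approximate fixed point sequence of asymptotically least norm is shown to have a norm convergent subsequence. For the upper bound, we adjoin the difference set of a weak$^*$ compact simplex to a multiple of the dual ball, and a single functional shows that the shift on the simplex becomes an isometry. We also recover their second result, that the stability constant of $c_0$ among preduals of $\ell_1$ is $3$.
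\end{abstract}

\keywords{weak$^*$ fixed point property, nonexpansive mapping, preduals of $\ell_1$, Banach--Mazur distance, renorming}

\subjclass[2020]{47H10, 46B45, 46B03}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $d(X,Y)$ is the Banach--Mazur distance. A mapping is nonexpansive if it is $1$-Lipschitz. The dual $X^*$ has the $\sigma(X^*,X)$-fixed point property ($\sigma(X^*,X)$-fpp, or $w^*$-fpp) if each nonexpansive self-mapping of a nonempty, convex, weak$^*$ compact subset of $X^*$ fixes a point. The predual matters: $\ell_1$ has this property as the dual of $c_0$ (see \cite{Karlovitz}), but not as the dual of $c$.

The behaviour of the $w^*$-fpp under renorming was studied in \cite{Lim,Soardi,DGJ} and, for arbitrary preduals of $\ell_1$, by Casini, Miglierina, Piasecki and Popescu \cite{CMPP-poly,CMPP}. For a predual $X$ of $\ell_1$ such that the $\sigma(\ell_1,X)$-fpp holds, they considered the constants
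$$
\gamma^*(X)=\sup\left\{\gamma\geq 1:\ d(X,Y)\leq\gamma\ \Rightarrow\ Y^*\text{ has the }\sigma(Y^*,Y)\text{-fpp}\right\}
$$
and
$$
r^*(X)=\inf\left\{r>0:\ (\ext B_{\ell_1})'\subset rB_{\ell_1}\right\}.
$$
Here the prime stands for the set of $\sigma(\ell_1,X)$-limit points, and the supremum is taken in $[1,\infty]$, so that $\sup\emptyset=1$. The main theorem of \cite{CMPP} states that
\begin{equation}\label{formula}
\gamma^*(X)=\frac{2}{1+r^*(X)}.
\end{equation}

The original proof is spread over two papers. The inequality $\geq$ is obtained in \cite[Theorem 3.4]{CMPP-poly} by the method of Soardi \cite{Soardi}: his lemma on invariant convex sets of controlled diameter is applied infinitely many times to build a Cauchy sequence. The inequality $\leq$ is due to Lim \cite{Lim} for $X=c_0$, which is the case $r^*(X)=0$, and is proved in \cite{CMPP-poly} for $r^*(X)=1$. The remaining values are treated in \cite{CMPP}. There a quotient of $X$ is identified with a hyperplane of $c$, the hyperplane is approximated by a simpler one and renormed, the dual norm is computed case by case, and the result is transferred back to $X$. The relation between $r^*(X)$ and these hyperplanes is developed further in \cite{CMP}.

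Section \ref{Sec gamma} proves \eqref{formula} using only basic duality theory and Banach's contraction principle. For the lower bound, we choose an approximate fixed point sequence whose $\ell_1$-norms are asymptotically as small as possible. This choice replaces both Soardi's lemma and the iteration. For the upper bound, we stay in $X^*$ and take as the new dual ball
$$
\conv\big((C-C)\cup(1+\rho)B_{\ell_1}\big),
$$
where $C$ is the simplex spanned by a weak$^*$ convergent subsequence of the basis and its limit, and $\rho$ is close to $r^*(X)$. Only distances between points of $C$ have to be computed. No quotient, hyperplane or perturbation argument is needed, and all values of $r^*(X)$ in $[0,1]$ are handled together.

The other ingredients come from earlier work. Lemma \ref{lemma} is contained in \cite[Lemma 3.2]{CMPP-poly} and its proof, and we reprove it. The use of sublevel sets of the asymptotic radius as invariant sets is classical (compare \cite{Karlovitz,Lim}). The shift on a simplex is the mapping used in \cite{Lim,CMPP-poly,CMPP}; see also \cite{JP}. Dual balls defined as convex hulls appear in \cite{CMPP-poly}, where multiples of $C$ and $-C$ are adjoined to $B_{\ell_1}$, and in the transfer step of \cite{CMPP}. For $X=c_0$ our construction reduces to Lim's example.

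Section \ref{Sec eta} concerns the constant $\eta^*(X)$, defined like $\gamma^*(X)$ but with $Y$ ranging only over preduals of $\ell_1$. The equality $\eta^*(c_0)=3$ is derived in \cite{CMPP} from theorems of Alspach \cite{Alspach} and Gordon \cite{Gordon} and a characterization of the preduals for which the $w^*$-fpp fails. We deduce it from Section \ref{Sec gamma} by way of an inequality of Gergont \cite{Gergont}, of which we include a short proof.

\section{The exact stability constant of the weak$^*$ fixed point property in $\ell_1$}\label{Sec gamma}

In this section $X$ is a predual of $\ell_1$, that is, $X^*=\ell_1$ isometrically, and $r=r^*(X)$. We write $|\cdot|_1$ for the usual norm of $\ell_1$ and $(e_n^*)$ for its standard basis. Since $X^*$ is separable, so is $X$, and hence $B_{\ell_1}$ is compact and metrizable in the weak$^*$ topology. As $\ext B_{\ell_1}=\{\pm e_n^*:n\in\mathbb N\}$, it follows that
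\begin{equation}\label{r}
r=\sup\left\{|e^*|_1:\ e^*\text{ is the weak$^*$ limit of a subsequence of }(e_n^*)\right\}\in[0,1].
\end{equation}
In particular, $\limsup_i|e_i^*(x)|\leq r$ for every $x\in B_X$.

The first step compares coordinatewise limits with weak$^*$ limits.

\begin{lem}\label{lemma}
Let $(f_n)\subset\ell_1$ converge coordinatewise to $u\in\ell_1$, and suppose that $|f_n-u|_1\to a<\infty$.
\begin{enumerate}
\item[(a)] For every $g\in\ell_1$ we have $\lim_n|f_n-g|_1=a+|u-g|_1$.
\item[(b)] If $(f_n)$ is $\sigma(\ell_1,X)$-convergent to $z$, then $|z-u|_1\leq ra$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The difference $|f_n(i)-g(i)|-|f_n(i)-u(i)|$ tends to $|u(i)-g(i)|$ and is bounded in absolute value by this number. Sum over $i$ and use dominated convergence.

(b) For $x\in B_X$ and $j\in\mathbb N$,
$$
|(f_n-u)(x)|\leq\sum_{i\leq j}|f_n(i)-u(i)|+|f_n-u|_1\,\sup_{i>j}|e_i^*(x)|.
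$$
Letting $n\to\infty$ and then $j\to\infty$ gives $|(z-u)(x)|\leq ra$.
\end{proof}

The next proposition is the lower bound in \eqref{formula}.

\begin{prop}\label{lower}
If $d(X,Y)<\frac{2}{1+r}$, then $Y^*$ has the $\sigma(Y^*,Y)$-fpp.
\end{prop}

\begin{proof}
The adjoint of a suitable isomorphism identifies $Y^*$ with $(\ell_1,\|\cdot\|)$ and $\sigma(Y^*,Y)$ with $\sigma(\ell_1,X)$, where
$$
\|\cdot\|\leq|\cdot|_1\leq\lambda\|\cdot\|\qquad\text{and}\qquad\lambda(1+r)<2.
$$
Let $C\subset\ell_1$ be nonempty, convex and weak$^*$ compact, and let $T:C\to C$ be $\|\cdot\|$-nonexpansive. Put
$$
F_n=\left\{g\in C:\ \|g-Tg\|\leq 1/n\right\}.
$$
Every nonempty, norm closed, convex, $T$-invariant set $K\subset C$ meets every $F_n$. Indeed, for $g_0\in K$ and $\varepsilon\in(0,1)$, the contraction $g\mapsto\varepsilon g_0+(1-\varepsilon)Tg$ of $K$ has a fixed point, which $T$ moves by at most $\varepsilon\diam K$. Consequently, the numbers $\inf_{g\in F_n}|g|_1$ increase to a finite limit $m$, and
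\begin{equation}\label{minimal}
m\leq\sup_{g\in K}|g|_1\qquad\text{for every such set }K.
\end{equation}

Choose $(f_n)\subset C$ with $\|f_n-Tf_n\|\to0$ and $|f_n|_1\to m$. After passing to a subsequence, $(f_n)$ converges coordinatewise to some $u\in\ell_1$ and weak$^*$ to some $z\in C$, and $a=\lim_n|f_n-u|_1$ exists. Lemma \ref{lemma}(a) with $g=0$ gives $m=|u|_1+a$.

The set
$$
K=\Big\{g\in C:\ \limsup_n\|f_n-g\|\leq(1+r)a\Big\}
$$
is norm closed and convex. It is $T$-invariant because $\|f_n-Tg\|\leq\|f_n-Tf_n\|+\|f_n-g\|$. It contains $z$ because, by Lemma \ref{lemma},
$$
\limsup_n\|f_n-z\|\leq\lim_n|f_n-z|_1=a+|u-z|_1\leq(1+r)a.
$$
On the other hand, each $g\in K$ satisfies
$$
a+|u-g|_1=\lim_n|f_n-g|_1\leq\lambda(1+r)a.
$$
Hence \eqref{minimal} yields
$$
|u|_1+a=m\leq\sup_{g\in K}|g|_1\leq|u|_1+\big(\lambda(1+r)-1\big)a.
$$
Since $\lambda(1+r)<2$, this forces $a=0$. As $z\in K$, we get $\|f_n-z\|\to0$, and so $Tz=z$.
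\end{proof}

We turn to the upper bound.

\begin{prop}\label{upper}
For every $\varepsilon>0$ there are a number $\rho\in[0,1]$ with $\rho>r-\varepsilon$ and a Banach space $Y$ with $d(X,Y)\leq\frac{2}{1+\rho}$ such that $Y^*$ fails the $\sigma(Y^*,Y)$-fpp.
\end{prop}

\begin{proof}
By \eqref{r}, some subsequence $(e^*_{n_k})_{k\geq1}$ converges weak$^*$ to a point $e^*$ with $|e^*|_1>r-\varepsilon$. Let $M=\{n_k:k\geq1\}$ and
$$
\rho=\sum_{i\notin M}|e^*(i)|-\sum_{i\in M}|e^*(i)|\leq1.
$$
Discarding finitely many terms of the subsequence brings $\rho$ as close to $|e^*|_1$ as we wish, and $\rho=0$ if $e^*=0$. So we may assume that $\rho\geq0$ and $\rho>r-\varepsilon$.

\textbf{Step 1.} (The simplex and the new norm.) Put $v_0=e^*$ and $v_k=e^*_{n_k}$ for $k\geq1$, and define
$$
\Delta=\Big\{(t_k)_{k\geq0}:\ t_k\geq0,\ \sum_{k\geq0}t_k=1\Big\},\qquad
V(t)=\sum_{k\geq0}t_kv_k,\qquad C=V(\Delta)\subset B_{\ell_1}.
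$$
The set $C$ is convex and weak$^*$ compact. Indeed, $Ax=\big((v_k-v_0)(x)\big)_{k\geq1}$ defines a bounded operator $A:X\to c_0$, and $C=v_0+A^*(B^+)$, where $B^+$ is the weak$^*$ compact set of nonnegative elements of $B_{c_0^*}$. Let
$$
D=\conv\big((C-C)\cup(1+\rho)B_{\ell_1}\big).
$$
As the convex hull of two symmetric, convex, weak$^*$ compact sets, $D$ has the same three properties. Moreover,
$$
(1+\rho)B_{\ell_1}\subset D\subset2B_{\ell_1}.
$$
Let $Y$ be the space $X$ with the norm $x\mapsto\max_{f\in D}f(x)$. Then $d(X,Y)\leq\frac{2}{1+\rho}$, the weak$^*$ topology is unchanged, and $B_{Y^*}=D$ by the bipolar theorem. Denote the norm of $Y^*$ by $\|\cdot\|$.

\textbf{Step 2.} (Distances in the simplex.) We claim that
\begin{equation}\label{distance}
\|V(t)-V(s)\|=\frac12\sum_{k\geq0}|t_k-s_k|\qquad\text{for all }t,s\in\Delta.
\end{equation}
Let $\delta$ be the right-hand side. We may assume that $\delta>0$ and, by symmetry, that $t_0\geq s_0$. The positive and negative parts of $t-s$ both have sum $\delta$. Thus $t-s=\delta(p-q)$, where $p,q\in\Delta$ have disjoint supports and $q_0=0$. We must show that $\|V(p)-V(q)\|=1$. The inequality $\leq$ holds because $C-C\subset D$.

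For the reverse inequality, given $\theta\in[-1,1]$, define $\phi\in B_{\ell_\infty}=B_{\ell_1^*}$ by
$$
\phi(i)=\begin{cases}
\rho&\text{if }i=n_k\text{ and }q_k=0,\\
-1&\text{if }i=n_k\text{ and }q_k>0,\\
\theta\,\sgn e^*(i)&\text{if }i\notin M.
\end{cases}
$$
By the definition of $\rho$, the number $\langle\phi,e^*\rangle$ is at least $\rho$ for $\theta=1$ and at most $-\rho$ for $\theta=-1$. We may therefore fix $\theta$ so that $\langle\phi,e^*\rangle=\rho$. Now, for every $k\geq0$, the value $\langle\phi,v_k\rangle$ is $\rho$ if $q_k=0$ and $-1$ otherwise. In particular, $\phi$ maps $C$ into $[-1,\rho]$. So $\phi$ is at most $1+\rho$ on $C-C$, as well as on $(1+\rho)B_{\ell_1}$, and hence on $D$. Since $\langle\phi,V(p)\rangle=\rho$ and $\langle\phi,V(q)\rangle=-1$, we obtain
$$
1+\rho=\langle\phi,V(p)-V(q)\rangle\leq(1+\rho)\,\|V(p)-V(q)\|,
$$
which proves \eqref{distance}.

\textbf{Step 3.} (The shift.) By \eqref{distance}, $V$ is injective on $\Delta$ and
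$$
T\big(V(t_0,t_1,\dots)\big)=V(0,t_0,t_1,\dots)
$$
defines a $\|\cdot\|$-isometry of $C$ into itself. A fixed point would satisfy $0=t_0=t_1=\cdots$, which is impossible in $\Delta$.
\end{proof}

The two propositions give the main theorem of \cite{CMPP}.

\begin{thm}\label{main}
Let $X^*=\ell_1$ have the $\sigma(\ell_1,X)$-fpp. Then
$$
\gamma^*(X)=\frac{2}{1+r^*(X)}.
$$
\end{thm}

\begin{proof}
The set defining $\gamma^*(X)$ contains every $\gamma$ with $1\leq\gamma<\frac{2}{1+r}$, by Proposition \ref{lower}. It contains no $\gamma>\frac{2}{1+r}$, by Proposition \ref{upper} with $\varepsilon$ small enough.
\end{proof}

To see the connection with \cite{Lim}, take $X=c_0$ and $M=\mathbb N$ in the proof of Proposition \ref{upper}. Then $\rho=0$, $C=B^+$, and $D=C-C$ is the unit ball of Lim's norm $\max\{|f^+|_1,|f^-|_1\}$.

\section{Stability within the class of preduals of $\ell_1$: the constant $\eta^*(c_0)$}\label{Sec eta}

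We now compute
$$
\eta^*(c_0)=\sup\left\{\eta\geq1:\ Y^*=\ell_1,\ d(c_0,Y)\leq\eta\ \Rightarrow\ \ell_1\text{ has the }\sigma(\ell_1,Y)\text{-fpp}\right\}.
$$
The only additional tool is the following inequality, which comes from two applications of Lemma \ref{lemma}(a).

\begin{prop}[Gergont \cite{Gergont}]\label{c0}
If $Y$ is a predual of $\ell_1$ isomorphic to $c_0$, then $d(c_0,Y)\geq1+2r^*(Y)$.
\end{prop}

\begin{proof}
Let $U$ be an isomorphism from $c_0$ onto $Y$ with $\|U^{-1}\|=1$, so that $|f|_1\leq|U^*f|_1\leq\|U\|\,|f|_1$ for all $f\in Y^*$. Suppose that a subsequence $(e^*_{n_k})$ of the basis is $\sigma(\ell_1,Y)$-convergent to $e^*$. Then $U^*e^*_{n_k}\to U^*e^*$ coordinatewise, and we may assume that $a=\lim_k|U^*e^*_{n_k}-U^*e^*|_1$ exists. Since $(e^*_{n_k})$ itself tends to $0$ coordinatewise, Lemma \ref{lemma}(a) gives
$$
a\geq\lim_k|e^*_{n_k}-e^*|_1=1+|e^*|_1
$$
and
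$$
\|U\|\geq\lim_k|U^*e^*_{n_k}|_1=a+|U^*e^*|_1\geq1+2|e^*|_1.
$$
It remains to apply \eqref{r} to $Y$.
\end{proof}

\begin{thm}[\cite{CMPP}]
If $Y$ is a predual of $\ell_1$ with $d(c_0,Y)<3$, then $\ell_1$ has the $\sigma(\ell_1,Y)$-fpp. Moreover, $\eta^*(c_0)=3$.
\end{thm}

\begin{proof}
If $d(c_0,Y)<3$, then $r^*(Y)<1$ by Proposition \ref{c0}, and Proposition \ref{lower} with $X=Y$ gives the $\sigma(\ell_1,Y)$-fpp. Hence $\eta^*(c_0)\geq3$.

The reverse inequality follows from two classical facts about $c$. First, $d(c_0,c)\leq3$ (see \cite{Cambern}): writing $L=\lim_ix(i)$, the isomorphism
$$
x\mapsto\big(2L,\ x(1)-L,\ x(2)-L,\ \dots\big)
$$
from $c$ onto $c_0$ has norm at most $2$, and its inverse has norm at most $3/2$. Second, $c^*=\ell_1$ fails the $w^*$-fpp. Indeed, under the duality $\langle t,x\rangle=t_0L+\sum_{k\geq1}t_kx(k)$, the simplex $\Delta$ is the weak$^*$ compact convex set $\{t\in B_{c^*}:\langle t,(1,1,\dots)\rangle=1\}$, on which the shift is an isometry without fixed points.
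\end{proof}

\begin{thebibliography}{99}

\bibitem{Alspach} D. E. Alspach, \emph{Quotients of $c_0$ are almost isometric to subspaces of $c_0$}, Proc. Amer. Math. Soc. \textbf{76} (1979), 285--288.

\bibitem{Cambern} M. Cambern, \emph{On mappings of sequence spaces}, Studia Math. \textbf{30} (1968), 73--77.

\bibitem{CMP} E. Casini, E. Miglierina and \L. Piasecki, \emph{Subspaces of separable $L_1$-preduals: $W_\alpha$ everywhere}, arXiv:2401.04819.

\bibitem{CMPP-poly} E. Casini, E. Miglierina, \L. Piasecki and R. Popescu, \emph{Weak$^*$ fixed point property in $\ell_1$ and polyhedrality in Lindenstrauss spaces}, Studia Math. \textbf{241} (2018), 159--172. Statement numbers refer to arXiv:1604.07587.

\bibitem{CMPP} E. Casini, E. Miglierina, \L. Piasecki and R. Popescu, \emph{Stability constants of the weak$^*$ fixed point property for the space $\ell_1$}, J. Math. Anal. Appl. \textbf{452} (2017), 673--684; arXiv:1611.02133.

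\bibitem{DGJ} T. Dom\'{\i}nguez Benavides, J. Garc\'{\i}a Falset and M. A. Jap\'on Pineda, \emph{The $\tau$-fixed point property for nonexpansive mappings}, Abstr. Appl. Anal. \textbf{3} (1998), 343--362.

\bibitem{Gergont} A. Gergont, \emph{A note on the Banach--Mazur distances between $c_0$ and other $\ell_1$-preduals}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A \textbf{76} (2022), no. 1, 25--30.

\bibitem{Gordon} Y. Gordon, \emph{On the distance coefficient between isomorphic function spaces}, Israel J. Math. \textbf{8} (1970), 391--397.

\bibitem{JP} M. A. Jap\'on Pineda and S. Prus, \emph{Fixed point property for general topologies in some Banach spaces}, Bull. Austral. Math. Soc. \textbf{70} (2004), 229--244.

\bibitem{Karlovitz} L. A. Karlovitz, \emph{On nonexpansive mappings}, Proc. Amer. Math. Soc. \textbf{55} (1976), 321--325.

\bibitem{Lim} T.-C. Lim, \emph{Asymptotic centers and nonexpansive mappings in conjugate Banach spaces}, Pacific J. Math. \textbf{90} (1980), 135--143.

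\bibitem{Soardi} P. M. Soardi, \emph{Schauder bases and fixed points of nonexpansive mappings}, Pacific J. Math. \textbf{101} (1982), 193--198.

\end{thebibliography}

\end{document}
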